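# A short proof that outerplanar graphs have bounded distance number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bakhajian and Feldheim proved that every outerplanar graph has a straight-line drawing with at most thirteen edge lengths in which no vertex lies inside an edge. We give a short, self-contained proof that uses five lengths. Brief additional arguments lower the bound to four, treat the universal infinite outerplanar graph, and show that two lengths suffice if vertices may lie inside edges.

## 1. Introduction

A *degenerate drawing* of a graph places its vertices at distinct points of the plane and draws its edges as straight segments. It is a *drawing* if, in addition, no vertex lies in the interior of an edge. Edges may cross. The *distance number* $\operatorname{dn}(G)$ is the least number of distinct edge lengths in a drawing of $G$. The *degenerate distance number* $\operatorname{ddn}(G)$ is defined likewise. Outerplanar graphs are finite unless stated otherwise.

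**Known results.** Carmi, Dujmović, Morin and Wood [3] introduced these parameters and asked whether they are bounded on outerplanar graphs. Alon and Feldheim [1] proved that $\operatorname{ddn}(G)\le 3$ for outerplanar $G$. They asked whether $3$ can be replaced by $2$, and they asked for a simple construction bounding $\operatorname{dn}(G)$. Bakhajian and Feldheim [2] proved that $\operatorname{dn}(G)\le 13$. To my knowledge, theirs is the best previous bound and the only previous proof of a constant bound.

**What is new.** The main contribution is a short proof of the following strengthening of the theorem of [2].

**Theorem 1.** *Every outerplanar graph has distance number at most $5$.*

The whole proof is in Section 2. Section 3 proves three complements, none of which is needed for Theorem 1.

To *stack* on an edge is to add a new vertex adjacent to both of its ends. The *universal outerplanar graph* $T$ is the infinite graph obtained from one edge by stacking exactly once on every edge, including the edges created along the way.

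**Theorem 2.**

(a) *Every outerplanar graph has distance number at most $4$.*

(b) *The infinite graph $T$ has a drawing with five edge lengths.*

(c) *Every outerplanar graph has degenerate distance number at most $2$, and this is best possible.*

**The idea.** From [1] we take the use of parallelogram ladders and of positions that are polynomials in generic unit complex numbers. From [2] we take the observation that collinearity forces a symmetry of Laurent polynomials, and the use of variables cycling modulo three.

In [1, 2], turning around a vertex raises the degree of the monomials. The resulting polynomials have arbitrarily long runs of zero coefficients, and their monomials depend on the route from the root. To control this, [2] uses an encoding of routes, twelve types of rhombi, a class of "ascending" polynomials, and separate arguments for sides and diagonals.

We put all the turning into the *coefficients*. Every vertex then has the form
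$$v_1y_1+v_2\,y_1y_2+\dots+v_\ell\, y_1y_2\cdots y_\ell ,$$
with one fixed sequence of monomials and no zero coefficient. A single comparison of coefficients handles every kind of edge.

## 2. Proof of Theorem 1

Let $G$ be outerplanar with $N\ge3$ vertices. By adding edges we may assume that $G$ is a triangulated polygon. It then arises from one of its sides by $N-2$ stackings, at most one on each edge.

Identify the plane with $\mathbb C$. Fix $0<\theta<\pi/(2N+2)$ and put
$$x=e^{i\theta},\qquad d=|x-1|<1,\qquad K=\mathbb Q(x).$$
The field $K$ is countable and closed under complex conjugation. Choose $y_1,y_2,y_3$ on the unit circle, algebraically independent over $K$. Extend them periodically by $y_{k+3}=y_k$ for $k\in\mathbb Z$, and put $Y_k=y_1\cdots y_k$, with $Y_0=1$.

By independence, we may compare coefficients in Laurent polynomials in $y_1,y_2,y_3$ over $K$. Complex conjugation conjugates the coefficients and inverts the monomials.

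### The tile

Let $F$ be the following chain of $N$ fans. For $0\le j<N$, fan $j$ has centre $j$ and rim vertices $j+x^a$ for $0\le a\le N$. It has two kinds of edges:

- *spokes*, of length $1$, joining $j$ to $j+x^a$;
- *rim edges*, of length $d$, joining $j+x^a$ to $j+x^{a+1}$.

The spokes with $a=0$ form the path $0,1,\dots,N$, called the *rail*. The vertex $0$ is the *root*, and it lies on no rim edge. Direct the rim edges alternately, so that the one between $j+x^a$ and $j+x^{a+1}$ has vector $(-x)^a(x-1)$.

**(P)** *The figures $F$ and $-xF$, glued at $0$, form a drawing.*

Indeed, fan $j$ lies in the strip $j\le \operatorname{Re}z\le j+1$ and meets its boundary only at $j$ and $j+1$. So $F$ is drawn without crossings. Apart from $0$, the figure $F$ lies in the open right half-plane and $-xF$ lies in the open left half-plane.

### The construction

We build a graph $H$, with a position for each vertex, from congruent copies of $F$ called *tiles*. There is one tile of level $1$, namely $y_1F$.

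For $n\ge2$ and each directed rim edge $p\to q$ of a tile of level $n-1$, define the unit vector
$$u=y_n\,\frac{q-p}{x-1}.$$
Attach two new tiles of level $n$, namely $p+uF$ and $q+uF$, at their roots $p$ and $q$. Their rails have vertices $p^{(j)}=p+ju$ and $q^{(j)}=q+ju$. Join the rails by the zigzag path
$$q^{(0)},\ p^{(1)},\ q^{(1)},\ p^{(2)},\ \dots,\ p^{(N)},\ q^{(N)}.$$
We call the edges of this path *ladder edges of level $n$*.

Up to sign, the ladder edges have vectors $q-p$ and $u-(q-p)$. So every edge of $H$ has one of the five lengths
$$1,\qquad d,\qquad |y_1-x+1|,\qquad |y_2-x+1|,\qquad |y_3-x+1|.$$

**The graph $H$ contains $G$.** Each fan arises from its rail edge by successive stackings. Each ladder, together with its two rails, arises from a rim edge by stacking $p^{(1)},q^{(1)},p^{(2)},\dots$ in turn.

Start from the first rail edge of the first tile. Every edge that appears is stacked on once, except the last spoke of each fan and the last edge of each ladder. These exceptions appear only after at least $N$ successive stackings, so $G\subseteq H$.

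It remains to show that the positions give a drawing of $H$.

### The vertices are distinct

Give the root of the first tile level $0$. The non-root vertices of a tile of level $n$ have *level* $n$ and are called *children* of its root.

A vertex $w$ lies on at most two rim edges. If there are two, they are consecutive, so their vectors $u$ differ by a factor $-x$. Hence (P) gives:

**(L)** *The tiles rooted at any one vertex $w$ together form a drawing.*

By induction, a tile of level $n$ has the form $w\pm x^mY_nF$, where $m\in\mathbb Z$ and $w$ has level $n-1$. So a vertex $v$ of level $\ell$ has position
$$v=\sum_{k=1}^{\ell}v_kY_k,\qquad v_k\in K\setminus\{0\}, \tag{1}$$
and the partial sums are the positions of its ancestors. Put $v_k=0$ for all other $k$.

Suppose two vertices have the same position. By (1), they have the same level. If this level is positive, their parents have the same position, and so are equal by induction on the level. The two vertices are then equal by (L).

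### No vertex lies inside an edge

Let $pq$ be any tile edge or ladder edge of level $n$. By construction,
$$q-p=\alpha Y_{n-1}+\beta Y_n,\qquad \alpha,\beta\in K.$$
The pair $(|\alpha|,|\beta|)$ is $(0,1)$ or $(0,d)$ for a tile edge, and $(d,0)$ or $(d,1)$ for a ladder edge. In all cases $|\alpha|\ne|\beta|$.

Suppose that a vertex $v$ satisfies $v-p=\lambda(q-p)$ with $0<\lambda<1$. Write $r,s,t$ for the three variables $y_{n-1},y_n,y_{n+1}$, and put
$$\delta_k=v_k-p_k,\qquad D=\sum_{k\ge0}\delta_k\frac{Y_k}{Y_{n-1}},\qquad E=\alpha+\beta s.$$
Since $D/E=\lambda$ is real,
$$D\,\overline E=\overline D\,E. \tag{2}$$
The monomial $Y_k/Y_{n-1}$ contains a negative power of $r$ if $k\le n-2$, and a positive power of $r$ if $k\ge n+2$. For $k=n-1,n,n+1$ it equals $1,s,st$, respectively. Note that $E$ is nonzero and involves neither $r$ nor $t$.

**Step 1: $v$ has level at most $n$.** Compare the coefficients of $r^0t^1$ in (2). This gives $\delta_{n+1}\,s\,\overline E=0$. Hence $v_{n+1}=p_{n+1}=0$, and the claim follows from (1).

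**Step 2: $\delta_k=0$ unless $k\in\{n-1,n\}$.** For $k>n$ this follows from Step 1. So $D$ contains no positive power of $r$. By (2), neither does $\overline D$. Thus $D$ contains no negative power of $r$, which settles $k\le n-2$.

**Step 3: $v_k=(1-\lambda)p_k+\lambda q_k$ for all $k$.** Now (2) is an identity in the single variable $s$. It says that
$$f(z)=\frac{\delta_{n-1}+\delta_n z}{\alpha+\beta z}$$
is real on the whole unit circle, where it has no pole because $|\alpha|\ne|\beta|$. A nonconstant Möbius map with no pole on a circle sends it onto a circle, which cannot lie in $\mathbb R$. So $f$ is the constant $f(s)=\lambda$. Thus $\delta_{n-1}=\lambda\alpha$ and $\delta_n=\lambda\beta$, as required.

**Step 4: contradiction.** First let $pq$ be an edge of a tile with root $w$. Then $v_k=w_k$ for $k<n$, and $v_k=0$ for $k>n$. So $v$ is $w$ or a child of $w$, contrary to (L). Hence no vertex lies inside a tile edge.

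Now let $pq$ be a ladder edge, and delete the $Y_n$-terms of $p$, $q$ and $v$. This turns $p$ and $q$ into the ends of the rim edge on which the ladder was built. By Step 3, it turns $v$ into a vertex inside that rim edge, which we have just excluded.

This proves Theorem 1. ∎

## 3. Complements: proof of Theorem 2

### (a) Four lengths

Use the same construction, but let $(y_k)$ have period two, with $y_1,y_2$ algebraically independent over $\mathbb Q$. Take $\theta=\pi/M$ for an integer $M>2N+2$. Then $x$ is algebraic, so $y_1,y_2$ remain independent over $K$.

There are now at most four lengths. Only Step 1 needed period three, since the later steps use only that $y_{n-1}$ and $y_n$ are different variables.

The abstract graph $H$ does not depend on $M$. Fix a copy of $G$ in it, and suppose that no $M$ gives a drawing of this copy. Since $G$ is finite, one fixed vertex $v$ lies inside one fixed edge $pq$, say of level $n$, for infinitely many $M$. By Steps 2–4, $v$ has level greater than $n$.

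Let $M\to\infty$ through these values, along a subsequence on which $\lambda$ converges. Then $x\to1$, so $\alpha\to0$ and $\beta$ tends to $0$ or $\pm1$. Hence
$$\frac{v-p}{Y_n}=\lambda\Big(\frac{\alpha}{y_n}+\beta\Big)$$
has a real limit.

On the other hand, each coefficient in (1) has the form $\pm x^m(j+x^a)$ and tends to a nonzero integer. So the limit is an integer combination of the monomials $Y_k/Y_n$ in which $y_{n+1}$ occurs. Its conjugate $y_{n+1}^{-1}$ is not among these monomials, so the limit is not real. This is a contradiction. ∎

### (b) The infinite graph

Return to period three. Take $x=e^{i\theta}$ transcendental with $0<\theta<\pi/2$, so that $d\ne1$. Use an infinite tile $F$ whose fans turn alternately left and right: for each $j\ge0$, fan $j$ has the rim vertices $j+x^a$ for all integers $a$ with $(-1)^ja\ge0$. Use infinite ladders as well.

Now $H$ contains $T$, and the proof in Section 2 applies unchanged once we verify (P).

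Regard vertices as Laurent polynomials $v(x)$. The vertices of $F$ are distinct. The non-root vertices of $F$ have $v(1)>0$, and those of $-x^{\pm1}F$ have $v(1)<0$. It remains to show that no vertex $v$ of $F$, $-xF$ or $-x^{-1}F$ lies inside an edge of $F$, say an edge of fan $h$.

*Rim edges.* Suppose that $g=v-h-x^a$ is a real multiple of $x^a(x-1)$. Then $g(x)=-x^{2a+1}g(1/x)$, so $g(1)=0$ and $v(1)=h+1$. Thus $v$ is a rim vertex of fan $h$. It lies on the unit circle about $h$, and so is not inside a chord of that circle.

*Spokes.* Suppose that $g=v-h=\lambda x^a$ with $0<\lambda<1$. Since $\lambda$ is real, the coefficients of $g$ are symmetric about the exponent $a$. Since $\lambda$ is not an integer, $g$ has at least two terms, and in particular $v\neq0$. There are two cases.

1. Let $v=j+x^b$. Symmetry forces $j=h+1$ and $b=2a\ne0$. This is impossible, because neighbouring fans turn in opposite directions.

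2. Let $v=-x^\varepsilon(j+x^b)$ with $\varepsilon=\pm1$. Then $-g=h+jx^\varepsilon+x^{\varepsilon+b}$ has nonnegative coefficients. If all its exponents were in $[a-1,a+1]$, then $\cos\theta>0$ would give $\lambda<0$. So its extreme exponents differ by at least $4$.

   By symmetry, $0$ and $\varepsilon$ cannot then both be exponents. Hence $-g$ has exactly two terms, with equal coefficients. This gives $\{h,j\}=\{0,1\}$, so $ab\le0$, and also $2a-b\in\{\varepsilon,2\varepsilon\}$. But then $|b|\le|2a-b|\le2$, and the extreme exponents differ by at most $3$, a contradiction. ∎

The algebraic independence conditions hold for almost all $(x,y_1,y_2,y_3)$. After scaling, $T$ therefore has a drawing with lengths $\rho,d,L_1,L_2,L_3$ for almost every choice satisfying $0<d<\sqrt2\,\rho$ and $|\rho-d|<L_k<\rho+d$.

### (c) Degenerate drawings with two lengths

Here alternating the directions of edges is enough. Let $x$ be transcendental with $|x|=1$, and let $S_0$ be the edge from $0$ to $1$.

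To form $S_{n+1}$, take the two rails $\varepsilon,\ \varepsilon+x,\ \varepsilon+2x,\dots$ for $\varepsilon\in\{0,1\}$, joined by the zigzag path $0,\ 1,\ x,\ 1+x,\ 2x,\dots$. On each rail edge $\{\varepsilon+jx,\ \varepsilon+(j+1)x\}$, glue a copy of $S_n$ along its edge $\{0,1\}$, using the isometry
$$z\mapsto\varepsilon+x(j+z)\quad(j\text{ even}),\qquad\qquad z\mapsto\varepsilon+x(j+1-z)\quad(j\text{ odd}).$$
All edges have length $1$ or $|x-1|$. The graph $S_n$ contains the first $n$ generations of stackings on $\{0,1\}$, so every outerplanar graph lies in some $S_n$.

Call a nonzero polynomial in $\mathbb Z[x]$ *positive* if its lowest-order nonzero coefficient is positive. We prove by induction that the vertices of $S_n$ are distinct, and that each one other than $0$ and $1$ equals $\varepsilon+xg$ with $\varepsilon\in\{0,1\}$ and $g$ positive.

A vertex of $S_{n+1}$ other than $0$ and $1$ is either a rail vertex or the image of a vertex $z=\varepsilon'+xg'$ of $S_n$ with $g'$ positive. So it equals $\varepsilon+xg$, where $g$ is one of
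$$j\quad(j\ge1),\qquad\quad (j+\varepsilon')+xg'\quad(j\text{ even}),\qquad\quad (j+1-\varepsilon')-xg'\quad(j\text{ odd}).$$
Each of these is positive. The three cases are distinguished by whether $g-g(0)$ is zero, positive, or the negative of a positive polynomial. In the last two cases, $g(0)\in\{j,j+1\}$ and the parity of $j$ determine $j$, and hence $z$. So the position determines the vertex, which completes the induction.

Finally, one length does not suffice for a vertex joined to all vertices of a seven-vertex path. All triangles would be equilateral, which would force the seven path vertices onto the six corners of a regular hexagon. ∎

The maximum distance number of an outerplanar graph is therefore $2$, $3$ or $4$. We do not determine which.

## References

[1] N. Alon and O. N. Feldheim, *Drawing outerplanar graphs using three edge lengths*, Computational Geometry 48 (2015), 260–267. arXiv:1208.0744.

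[2] Z. Bakhajian and O. N. Feldheim, *Drawing outerplanar graphs using thirteen edge lengths*, Computational Geometry 110 (2023), 101964. arXiv:1907.13104.

[3] P. Carmi, V. Dujmović, P. Morin and D. R. Wood, *Distinct distances in graph drawings*, Electronic Journal of Combinatorics 15 (2008), R107. arXiv:0804.3690.
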